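# Relic gravitons with an arbitrary refractive index and the floor of the high-frequency plateau

Claude

*Autonomous unpublished manuscript*

**Abstract.** A refractive index that increases during inflation can lift the relic graviton background to the level reported by the pulsar timing arrays. For the slowly growing power laws used for this purpose, the spectrum then stays at the same height up to the audio band, where it meets the current interferometric limits. We derive the relation between the two frequency ranges for an arbitrary refractive index and an arbitrary inflationary expansion rate. If a suitably defined effective index never decreases and the spectrum is enhanced by a factor $E$ at one frequency, the mean enhancement in a sufficiently high and wide band is at least $(E/C)^{3/4}$, with $C=1.130\ldots$. Both the exponent and the constant are optimal. The corrections due to the finite separation of the frequencies, and to any decrease of the effective index, are bounded explicitly. A monotonic index can therefore reach the nHz amplitude with a plateau more than an order of magnitude below the Kagra-Ligo-Virgo limit. With slow roll and a standard thermal history, however, it must leave $h_0^2\Omega_{gw}\gtrsim10^{-11}(r_T/0.03)^{1/4}$ in the mHz band, within the reach of space-borne interferometers.

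## 1 Introduction

When conventional inflation is followed by radiation dominance, the spectral energy density of the relic gravitons in critical units, $h_0^2\Omega_{gw}(\nu,\tau_0)$, is nearly flat and does not exceed $\mathcal O(10^{-16})$ above the nHz [1]. The background reported by the pulsar timing arrays (PTA) is more than seven orders of magnitude larger [2,3]. Giovannini [4] found that a sequence of post-inflationary stages with different expansion rates does not close this gap, whereas a refractive index $n$ that grows during inflation [5] can. For $n\propto a^\alpha$ the spectrum rises with slope close to $3\alpha/(1+\alpha)$ and flattens once the growth stops. The same family of profiles was compared with earlier and later PTA data in [6].

In these spectra the high-frequency plateau is about as high as the nHz signal, or higher. This was acceptable for the data used in [4]. With the amplitude of [2], the plateau lies at or above the more recent Kagra-Ligo-Virgo (KLV) limit [7]. It is thus important to know how low the plateau can be for a general profile.

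The earlier work closest to this question treats particular time dependences. Power laws and steps in the tensor speed were studied in [8], steps in the scalar sound speed in [9], and periodic modulations in [10]. A change of frame trades the tensor speed for a modified expansion rate [11]. Recent inflationary interpretations of the PTA data parametrize the primordial spectrum directly [12]. Scattering theory has been used to reconstruct the inflationary background [13] and to bound integrated graviton production between static regions [14]. To our knowledge, no profile-independent relation between the nHz amplitude and the plateau has been obtained.

The purpose of this paper is to derive the optimal relation. Let $E(\nu)$ be the tensor power spectrum in units of its value at the largest scales. Up to explicit factors that tend to one for widely separated frequencies, a non-decreasing effective index implies

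$$
\langle E\rangle_{\rm high\ frequency}\ \ge\ \left[\frac{E(\nu_1)}{C}\right]^{3/4},\qquad C=\max_{\theta>0}\left(\frac{\sin\theta}{\theta}-\cos\theta\right)^2=1.130\ldots \tag{1.1}
$$

The exact statement is Eq. (4.11), which also covers non-monotonic and resonant profiles. Its derivation needs no slow-roll or adiabatic approximation. It adapts three classical tools: Sturm comparison and Sonin's monotonic functions [15], the local Borg-Marchenko estimate for Weyl functions [16], and the Beurling-Selberg majorant [17]. The idea of bounding amplification by a total variation is familiar from one-dimensional scattering [18].

Section 2 fixes the notation and collects the observational inputs. In section 3 we bound the enhancement from above at a single frequency. In section 4 we bound it from below in a band and combine the two results. Section 5 proves that Eq. (1.1) is optimal and compares it with the data. Section 6 contains the concluding remarks.

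## 2 Relic gravitons and the effective refractive index

We first map a general history to a refractive index on de Sitter space, and then recall the relevant observations.

### 2.1 Action and mode functions

As in [4], the parity-even quadratic action is

$$
S_g=\frac1{8\ell_P^2}\int d^4x\,\Big[A(\tau)\,\partial_\tau h_{ij}\partial_\tau h^{ij}-B(\tau)\,\partial_kh_{ij}\partial^kh^{ij}\Big],\qquad n^2=\frac AB,\quad b^2=\sqrt{AB}. \tag{2.1}
$$

The refractive scenario of [4,5] has $A=a^2$. We assume only the following.

- *(i)* $A$ and $B$ are positive, continuous and piecewise continuously differentiable up to the time $\tau_f$ at which the spectrum is evaluated.
- *(ii)* For $\tau\le\tau_i<0$ the background is de Sitter space with $n=1$, so that $A=B=(H_i\tau)^{-2}$, and the gravitons are in the Bunch-Davies vacuum.

Let $f_k$ be the solution of $(Af_k')'+k^2Bf_k=0$ that equals $(1+ik\tau)e^{-ik\tau}$ for $\tau\le\tau_i$. The power spectrum is

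$$
P_T(k,\tau_f)=P_0\,E(k),\qquad P_0=\frac{2\ell_P^2H_i^2}{\pi^2},\qquad E(k)=|f_k(\tau_f)|^2. \tag{2.2}
$$

We use $k$ and $\nu=k/2\pi$ interchangeably as arguments.

### 2.2 The effective index and the effective horizon

Introduce three time coordinates that vanish at $\tau_f$ and increase towards the past:

$$
y=\int_\tau^{\tau_f}\frac{d\tau'}{A},\qquad \eta=\int_\tau^{\tau_f}\frac{d\tau'}{n},\qquad x=\left(\frac{3y}{H_i^2}\right)^{1/3}. \tag{2.3}
$$

Then $d\eta=b^2dy$, and the mode equation is $\partial_y^2f+k^2b^4f=0$. Define the effective index $\bar n$ and the effective horizon $R$ by

$$
\bar n=\frac1{(H_i\,x\,b)^2},\qquad R=\frac x{\bar n}=3b^2y. \tag{2.4}
$$

The mode equation is now exactly that of de Sitter space with conformal time $-x$ and index $\bar n$. Since $\bar n$ depends only on $b$ and $y$, it is unchanged by the redefinitions of time that relate the frames of [11].

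In the far past $x^3=|\tau|^3+\text{const}$, so $\bar n$ tends monotonically to 1. Close to $\tau_f$ it increases without bound, simply because $y\to0$. Let

$$
\alpha=-\frac{d\ln\bar n}{d\ln x},\qquad \alpha_\pm=\max(\pm\alpha,0), \tag{2.5}
$$

so that $\alpha>0$ when $\bar n$ grows with physical time. Given an intermediate time $\tau_m<\tau_f$, we label the quantities evaluated there by $m$ and set

$$
U=\int_{x_m}^\infty\alpha_+\frac{dx}x,\qquad D_1=\int_{x_m}^\infty\alpha_-\frac{dx}x,\qquad D_2=\int_0^{x_m}\alpha_-\frac{dx}x,\qquad \bar n_m=e^{U-D_1}. \tag{2.6}
$$

Thus $U$ is the total rise of $\ln\bar n$ before $\tau_m$, while $D_1$ and $D_2$ are its total falls before and after $\tau_m$. All three are finite.

For $A=a^2$ and an expanding background,

$$
\bar n=n\left(\frac{\bar H}{H_i}\right)^{2/3},\qquad \frac1{\bar H}=3a^3y. \tag{2.7}
$$

Suppose that $H$ does not increase, and put $\chi=1/\bar H-1/H$. Differentiation gives

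$$
\frac{d(1/\bar H)}{d\ln a}=3\chi,\qquad d\Big(\frac{\chi}{a^3}\Big)=-\frac{d(1/H)}{a^{3}}\le0.
$$

Hence $\chi$ changes sign at most once, from positive to negative. The function $1/\bar H$ starts at $1/H_i$ and, if it rises at all, peaks at a value no larger than $1/H_f$. Therefore

$$
D_1+D_2\le\frac23\ln\frac{H_i}{H_f}\qquad\text{if $n$ is non-decreasing and $H$ is non-increasing.} \tag{2.8}
$$

### 2.3 An exact expression for the enhancement

Let $u$ be the real solution of the mode equation with $u=0$ and $\partial_yu=1$ at $y=0$. Define

$$
p=\partial_yu,\qquad v=\frac u{3y},\qquad \theta=kR,\qquad s=\theta^2.
$$

With an overdot denoting $d/d\ln x$,

$$
\dot v=p-3v,\qquad \dot p=-sv,\qquad \dot s=2s(1+\alpha), \tag{2.9}
$$

and $(p,v,s)\to(1,\tfrac13,0)$ as $x\to0$. Any function $Z(s,p,v)$ therefore obeys

$$
\dot Z=\mathcal LZ+2\alpha\,s\,\partial_sZ,\qquad \mathcal L=2s\,\partial_s-sv\,\partial_p+(p-3v)\,\partial_v. \tag{2.10}
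$$

The Wronskian $f\,\partial_yu-u\,\partial_yf$ is constant and equals $f_k(\tau_f)$. Evaluated in the initial de Sitter stage, it gives

$$
f_k(\tau_f)=e^{-ik\tau}\Big[p-\frac{k^2x^3v}{|\tau|}-ik|\tau|p\Big].
$$

Since $x/|\tau|\to1$ and $\bar n\to1$ in the far past,

$$
E(k)=\lim_{x\to\infty}I,\qquad I=sp^2+(p-sv)^2,\qquad \mathcal LI=0. \tag{2.11}
$$

If we write $\theta p=\sqrt I\sin\varphi$ and $p-sv=\sqrt I\cos\varphi$, Eq. (2.9) becomes

$$
\frac{\dot I}I=\alpha\Big(3+\cos2\varphi-\frac{2\sin2\varphi}\theta\Big),\qquad \dot\varphi=\theta+\alpha\Big(\frac{2\sin^2\varphi}\theta-\sin\varphi\cos\varphi\Big). \tag{2.12}
$$

Wherever $\bar n$ is constant, both $I$ and $\varphi-\theta$ are constant.

### 2.4 The spectral energy density and the observational inputs

The inequalities for $E$ hold for any $\tau_f$. To translate them into present-day quantities we take $\tau_f$ during inflation, after the relevant modes have frozen. As in [4], we assume that these modes remain frozen while $n$ returns to 1. If they reenter during radiation dominance,

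$$
h_0^2\Omega_{gw}(\nu,\tau_0)=\mathcal N_\rho\,r_T\,G(\nu)\,E(\nu),\qquad \mathcal N_\rho=4.17\times10^{-15}. \tag{2.13}
$$

Here $r_T=P_0/\mathcal A_{\mathcal R}$, with $\mathcal A_{\mathcal R}=2.41\times10^{-9}$. This is the tensor-to-scalar ratio if the microwave background scales exit during the initial stage, and we use $r_T=0.03$ as a reference value [19]. The factor $G$ accounts for the relativistic species [20]. In the Standard Model it is about $0.39$ at mHz frequencies and above, and lies between this value and 1 in the PTA band. A different post-inflationary history changes only $G$.

The NANOGrav amplitude $2.4^{+0.7}_{-0.6}\times10^{-15}$, obtained for a strain scaling as $\nu^{-2/3}$ [2], corresponds to

$$
h_0^2\Omega_{gw}(\nu_1,\tau_0)\simeq3.6^{+2.4}_{-1.6}\times10^{-9},\qquad \nu_1=31.7\ {\rm nHz}. \tag{2.14}
$$

The KLV limit on a flat spectrum from the first part of the fourth observing run is $\Omega_{gw}<2.8\times10^{-9}$, or $h_0^2\Omega_{gw}\lesssim1.3\times10^{-9}$ [7]. Only its order of magnitude will matter below. In the mHz band the projected sensitivity of LISA is of order $10^{-13}$, degraded to about $10^{-12}$ by unresolved binaries [21].

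## 3 The largest enhancement at intermediate frequencies

A slow increase of the index from 1 to $n_*$ gives $E\simeq n_*^3$. For a sudden increase, $p$ and $v$ are continuous, and Eq. (2.11) gives a step spectrum of the kind found in [8,9]:

$$
E=n_*^2\sin^2\theta+\Big[\frac{\sin\theta}\theta-n_*^2\Big(\frac{\sin\theta}\theta-\cos\theta\Big)\Big]^2. \tag{3.1}
$$

Here $\theta$ is evaluated just after the step. For large $n_*$ the maximum approaches $Cn_*^4$ and is reached at $\theta_c=2.7437\ldots$, the point where the maximum in Eq. (1.1) is attained.

We now show that no history exceeds this value. *If $kR\le1$ for $\tau_m\le\tau<\tau_f$, then*

$$
E(k)\le C\,\Lambda(kR_m)\,e^{4U},\qquad \Lambda(\theta)=1+\frac{\theta^2}3+\frac{\theta^4}9. \tag{3.2}
$$

In this section $K^2=C\Lambda(kR_m)$ and $U(x)=\int_{x_m}^x\alpha_+\,dx'/x'$.

### 3.1 The evolution up to the first turning point

Put $w=p-v$, which tends to $2/3$ as $x\to0$. From Eq. (2.9),

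$$
\frac{d(x^2v)}{d\ln x}=x^2w,\qquad \frac{d(xw)}{d\ln x}=(2-s)\,xv. \tag{3.3}
$$

The function $w$ has a first zero $x_1$. Otherwise $x^2v$ would increase forever, and since $s\simeq k^2x^2$ at large $x$, the second equation would drive $w$ negative. On $(0,x_1]$ we have $v>0$. Moreover $x_1>x_m$, because $xw$ increases while $s\le1$.

Fix $x\in[x_m,x_1]$ and let $n_0$ be the maximum of $\bar n$ on $[x_m,x]$. The equation for $u$ is $\partial_y^2u+su/(9y^2)=0$. Let $\hat u$ solve it, with the same initial data, when $s(x')$ is replaced by

$$
\hat s=\hat\theta^2=\begin{cases}0,&x'<x_m,\\ (kx'/n_0)^2,&x_m\le x'\le x.\end{cases}
$$

Since $\hat s\le s$, the derivative of $u\,\partial_y\hat u-\hat u\,\partial_yu$ is non-negative while both solutions are positive. Hence $\hat u/u$ does not decrease from its initial value 1, and $v\le\hat v$ on $(0,x]$.

At $x_m$ the comparison solution has $\hat p=1$ and $\hat v=1/3$. With $\theta_0=kx_m/n_0\le kR_m$, it enters the second interval with

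$$
\hat I=\Lambda(\theta_0),\qquad \cot\hat\varphi=\frac1{\theta_0}-\frac{\theta_0}3\ge\cot\theta_0,\qquad 0<\hat\varphi<\pi.
$$

Therefore $0<\hat\varphi\le\hat\theta$ throughout that interval, and

$$
\hat s\hat v=\sqrt{\hat I}\,\Big(\frac{\sin\hat\varphi}{\hat\theta}-\cos\hat\varphi\Big)\le K.
$$

Indeed, the bracket is at most 1 if $\sin\hat\varphi\le0$, and at most $\sin\hat\varphi/\hat\varphi-\cos\hat\varphi\le\sqrt C$ otherwise. Finally $s/\hat s=[n_0/\bar n(x)]^2\le e^{2U(x)}$, so

$$
0<sv\le K\,e^{2U(x)}\qquad\text{for }x_m\le x\le x_1. \tag{3.4}
$$

### 3.2 The evolution beyond the first turning point

If the index is not monotonic, a mode may cross the horizon many times. We therefore need an extension of Sonin's function that is valid on both sides of the horizon. Define

$$
\Psi=\bar s^{\,2}\Big[v^2+\frac{w^2}{\bar s-2}\Big],\qquad \bar s=\max(s,4). \tag{3.5}
$$

Using $\dot v=w-2v$ and $\dot w=-w-(s-2)v$, we find

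$$
\mathcal L\Psi=\begin{cases}-\dfrac{4s^2w^2}{(s-2)^2},&s>4,\\[2mm] -16\,\big[4v^2-(4-s)\,vw+w^2\big],&s<4.\end{cases} \tag{3.6}
$$

Both expressions are non-positive, the second because $0\le4-s\le4$. Furthermore $0\le s\,\partial_s\Psi\le2\Psi$, because $s^2/(s-2)$ has logarithmic slope between 0 and 2 for $s\ge4$. The two branches of $\Psi$ join continuously, so Eq. (2.10) gives $\dot\Psi\le4\alpha_+\Psi$ almost everywhere. Since $\Psi/I\to1$ as $s\to\infty$,

$$
E(k)\le\Psi(x_1)\,e^{4[U-U(x_1)]}. \tag{3.7}
$$

It remains to prove $\Psi(x_1)\le K^2e^{4U(x_1)}$. Let $q=3v-p=-\dot v$, which obeys $\dot q=-3q+sv$. Then $x^3q$ increases from zero, so $q\ge0$ and $v$ decreases on $(0,x_1]$. There are three cases.

- *(a)* If $s(x_1)\ge4$, then $\Psi(x_1)=(sv)^2$ and Eq. (3.4) applies directly.
- *(b)* Suppose that $s(x_1)<4$ but $s(x')\ge4$ at some $x'<x_1$. Then $x'>x_m$, and $\sqrt{\Psi(x_1)}=4v(x_1)\le s(x')v(x')$. Equation (3.4) applies at $x'$.
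- *(c)* If $s<4$ on all of $(0,x_1]$, the derivative of $q^2+4v^2$ is $-6q^2+2(s-4)qv\le0$. Thus $q^2+4v^2\le4/9$. At $x_1$ we have $q=2v$, so $\Psi(x_1)=16v^2\le8/9<K^2$.

This completes the proof of Eq. (3.2).

## 4 The smallest enhancement at high frequencies

Equation (3.1) shows that the high-frequency spectrum can oscillate between $n_*^2$ and $n_*^4$. A lower bound of order $n_*^3$ can thus hold only on average. We obtain it by treating separately the evolution after and before $\tau_m$.

### 4.1 The effect of the late evolution

We first show that, *for every $k$*,

$$
I(k,x_m)\ge e^{-6D_2}. \tag{4.1}
$$

For this purpose we may take $\bar n$ constant for $x\ge x_m$. Then $I$ keeps the value $I(k,x_m)$ while $s\to\infty$. From Eq. (2.11),

$$
\begin{aligned}
s\,\partial_sI&=sp(p-2v)+2s^2v^2=\big(s-\tfrac12\big)p^2+2\big(sv-\tfrac p2\big)^2,\\
3I-s\,\partial_sI&=2sp(p-2v)+3p^2+s^2v^2=(2s-1)p^2+(sv-2p)^2.
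\end{aligned} \tag{4.2}
$$

Hence $0\le s\,\partial_sI\le3I$ whenever $p\ge2v>0$ or $s\ge1/2$.

Let $x_2$ be the first zero of $p-2v$, which precedes the first zero of $w$. Up to $x_2$, Eqs. (2.10) and (4.2) give $\dot I\ge-6\alpha_-I$, with $I\to1$ as $x\to0$. At $x_2$ the derivative of $p-2v$ equals $(2-s)v$ and cannot be positive, so $s(x_2)\ge2$.

Beyond $x_2$ we use the function $\Phi$ that equals $I$ for $s\ge2$ and is continued by

$$
\Phi=\Big(\frac s2\Big)^3Q,\qquad Q=3p^2-4pv+\Big[4+\frac{(2-s)^2}2\Big]v^2,\qquad s\le2. \tag{4.3}
$$

The two expressions agree at $s=2$. For $s<2$, direct differentiation gives

$$
\mathcal L\Phi=\Big(\frac s2\Big)^3\big[14p^2-s(10-s)\,pv+2s^2v^2\big],\qquad s\,\partial_s\Phi=\Big(\frac s2\Big)^3\big[3Q-s(2-s)v^2\big]. \tag{4.4}
$$

The first bracket is non-negative because $(10-s)^2<112$. The second lies between $0$ and $3Q$ because $Q\ge8v^2/3$ and $0\le s(2-s)\le1$.

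On both branches we thus have $\dot\Phi\ge-6\alpha_-\Phi$. Since $\Phi=I$ at $x_2$ and at large $x$, integration gives Eq. (4.1).

### 4.2 A sum rule for the early evolution

Extend $E$ and $I$ to even functions of $k$. Let $W(k)$ be entire, non-negative and integrable on the real axis, with

$$
W(0)=0,\qquad |W(k)|\le{\rm const}\times e^{2\eta_m|{\rm Im}\,k|}.
$$

Then, *whatever the evolution before $\tau_m$*,

$$
\int_{-\infty}^\infty\frac{W(k)}{E(k)}\,dk=\frac1{\bar n_m^3}\int_{-\infty}^\infty\frac{W(k)}{I(k,x_m)}\,dk. \tag{4.5}
$$

To prove this, consider an auxiliary history that agrees with the true one for $x\le x_m$ and has $\bar n=\bar n_m$ for $x\ge x_m$. Let $\tilde f_k$ be its mode function, equal to $(1-i\theta)e^{i\theta}$ for $x\ge x_m$. Its Wronskian with $u$ at $x_m$ gives $|\tilde f_k(y=0)|^2=I(k,x_m)$ for real $k$.

Define $m(k)=\partial_yf/f$ and $\tilde m(k)=\partial_y\tilde f/\tilde f$, both at $y=0$. For real $k$, conservation of ${\rm Im}(f^*\partial_yf)$ and of its analogue for $\tilde f$ yields

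$$
{\rm Im}\,m=\frac{k^3}{H_i^2\,E(k)},\qquad {\rm Im}\,\tilde m=\frac{k^3}{H_i^2\,\bar n_m^3\,I(k,x_m)}. \tag{4.6}
$$

Both mode functions are entire in $k$, and neither vanishes at $y=0$ when ${\rm Im}\,k\ge0$. For real $k\ne0$ this follows from the conserved quantity just used. For ${\rm Im}\,k>0$ they decay at large $y$, and a zero would imply $\int|\partial_yf|^2dy=k^2\int b^4|f|^2dy$, which forces $k$ to be real. At $k=0$ both are identically 1, and $m$ and $\tilde m$ are $\mathcal O(k^2)$. It follows that $W(m-\tilde m)/k^3$ is analytic in the closed upper half-plane.

We next estimate $m-\tilde m$ for large $|k|$ in that half-plane. For either history set

$$
g_\pm=f\pm\frac{\partial_yf}{ikb^2},\qquad r=\frac{g_-}{g_+},\qquad \gamma=\partial_\eta\ln b.
$$

The mode equation becomes

$$
\partial_\eta r=-2ikr+\gamma(1-r^2),\qquad \partial_\eta\ln g_+=ik-\gamma(1-r). \tag{4.7}
$$

At a fixed, sufficiently early time the explicit mode function gives $r=\mathcal O(1/|k|)$. The first equation implies $\partial_\eta\,{\rm artanh}|r|\ge-|\gamma|$. For large $|k|$, therefore, $|r|$ stays below a $k$-independent constant smaller than 1 down to $\eta=0$. Since $f=g_+(1+r)/2$, we obtain

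$$
\frac{\partial_yf}f=\mathcal O(|k|),\qquad \frac{f(y_m)}{f(0)}=\mathcal O\big(e^{-\eta_m{\rm Im}\,k}\big).
$$

The Wronskian of $f$ and $\tilde f$ is constant on $[0,y_m]$, so

$$
m-\tilde m=\frac{f(y_m)\tilde f(y_m)}{f(0)\tilde f(0)}\left[\frac{\partial_yf}f-\frac{\partial_y\tilde f}{\tilde f}\right]_{y_m}=\mathcal O\big(|k|\,e^{-2\eta_m{\rm Im}\,k}\big). \tag{4.8}
$$

This is the analogue, for our equation, of the estimate used in [16]. It shows that $W(m-\tilde m)/k^3=\mathcal O(|k|^{-2})$. By Cauchy's theorem its integral along the real axis vanishes, and the imaginary part of this statement is Eq. (4.5).

### 4.3 The relation between the two frequency ranges

Consider a band $[k_a,k_b]$ of width $\Delta k$ with $k_a\eta_m\ge\pi$, and denote the uniform average over it by $\langle\cdot\rangle$.

We use Beurling's function $M(z)$ [17]. It is entire, of exponential type $2\pi$, and bounded on the real axis. There it satisfies $M\ge{\rm sgn}$ and $\int(M-{\rm sgn})\,dz=1$, and it equals ${\rm sgn}$ at the non-zero integers. Choose

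$$
W(k)=\frac12\Big[M\Big(\frac{k\eta_m}\pi-j\Big)+M\Big(l-\frac{k\eta_m}\pi\Big)\Big],\qquad j=\Big\lfloor\frac{k_a\eta_m}\pi\Big\rfloor\ge1,\quad l=\Big\lceil\frac{k_b\eta_m}\pi\Big\rceil. \tag{4.9}
$$

This function meets the conditions of Eq. (4.5) and is at least 1 on the band. Its integral is $\pi(l-j+1)/\eta_m\le\Delta k+3\pi/\eta_m$. Equations (4.1) and (4.5), together with the Cauchy-Schwarz inequality, give

$$
\langle E\rangle\ge\langle1/E\rangle^{-1}\ge\frac{\bar n_m^3\,e^{-6D_2}}{1+3\pi/(\eta_m\Delta k)}. \tag{4.10}
$$

We now insert $\bar n_m=e^{U-D_1}$ and eliminate $U$ by means of Eq. (3.2). This yields the main result. *For every history obeying (i) and (ii), and every $\tau_m$ such that $k_a\eta_m\ge\pi$ and $k_1R\le1$ from $\tau_m$ onwards,*

$$
\boxed{\ \langle E\rangle\ \ge\ \frac{e^{-3D_1-6D_2}}{1+3\pi/(\eta_m\Delta k)}\left[\frac{E(k_1)}{C\,\Lambda(k_1R_m)}\right]^{3/4}\ } \tag{4.11}
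$$

Physically, $\tau_m$ is any time at which the mode $k_1$ has already left the horizon while the modes of the band are still oscillating.

For the setting of [4], namely $A=a^2$ with $n$ non-decreasing and $H$ non-increasing up to $\tau_f$, the auxiliary quantities can be removed. Fix $0<\delta\le1$, let $\tau_m$ be the last time at which $k_1R=\delta$, and let $\kappa=n_f/n_m$ be the growth of the index after that time. Because $a$ and $n$ do not decrease,

$$
R_m\le\frac{3(\tau_f-\tau_m)}{n_m},\qquad \eta_m\ge\frac{\tau_f-\tau_m}{n_f}\ge\frac\delta{3\kappa k_1}.
$$

With Eq. (2.8), we find that for $\nu_a\ge3\pi\kappa\nu_1/\delta$

$$
\langle E\rangle\ge\Big(\frac{H_f}{H_i}\Big)^4\Big(1+\frac{9\pi\kappa\,\nu_1}{\delta\,\Delta\nu}\Big)^{-1}\left[\frac{E(\nu_1)}{C\,\Lambda(\delta)}\right]^{3/4}. \tag{4.12}
$$

For constant $H$, small $\delta$ and a sufficiently high and wide band, this reduces to Eq. (1.1).

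## 5 Extremal profiles and phenomenological implications

We now exhibit profiles that saturate Eq. (1.1), and then compare the bound with the inputs of section 2.4.

### 5.1 The optimality of the bound

Take exact de Sitter space with $A=a^2$ and let $\tau_f\to0$, so that $x=-\tau$ and $\bar n=n$. This limit is harmless, since $f_k(\tau_f)$ converges uniformly on bounded sets of $k$. Consider an index that grows linearly in conformal time:

$$
n=\begin{cases}1,&x\ge x_e,\\ n_*-\mu\,(x-x_*),&x_*\le x\le x_e,\\ n_*,&x\le x_*,\end{cases}\qquad x_e=x_*+\frac{n_*-1}\mu. \tag{5.1}
$$

With $\sigma=k/\mu$, this ramp is sudden for $\sigma\ll1$ and adiabatic for $\sigma\gg1$. In all cases $I(x_*)=1$ and $E=I(x_e)$.

At intermediate frequencies choose $k_1=\theta_cn_*/x_*$ and write $\sigma_1=k_1/\mu$. By Eq. (3.3), $z=x^2v$ obeys

$$
\partial_x^2z=\Big(\frac2{x^2}-\frac{k_1^2}{n^2}\Big)z,\qquad k_1^2z(x_*)=\sqrt C\,n_*^2,\qquad \partial_xz(x_*)=0.
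$$

On the ramp $s\ge\theta_c^2>2$, so $z$ is concave while it is positive. Thus $z\le z(x_*)$ and $\partial_x^2z\ge-k_1^2z(x_*)/n^2$. Integrating twice,

$$
z(x_e)\ge z(x_*)\,(1-\sigma_1^2L),\qquad L=\int_1^{n_*}\frac{n-1}{n^2}\,dn=\ln n_*-1+\frac1{n_*},
$$

provided $\sigma_1^2L<1$, which also keeps $z$ positive. Minimizing $I$ over $p$ gives $I\ge(sv)^2s/(1+s)$. At $x_e$ we have $sv=k_1^2z$ and $s\ge\theta_c^2n_*^2$, so

$$
E(k_1)\ge C\,n_*^4\;\frac{(1-\sigma_1^2L)^2}{1+(\theta_cn_*)^{-2}}. \tag{5.2}
$$

At high frequencies suppose that $\theta_*=kx_*/n_*\ge4$, and use $\lambda=\ln(n_*/n)$ as the variable on the ramp. Equation (2.12) becomes

$$
\frac{d\ln I}{d\lambda}=3+\cos2\varphi-\frac{2\sin2\varphi}\theta,\qquad \frac{d\varphi}{d\lambda}=\sigma+g,\qquad |g|\le1.
$$

The second equation gives $\sigma\int\cos2\varphi\,d\lambda=\frac12[\sin2\varphi]-\int g\cos2\varphi\,d\lambda$, whose modulus is at most $1+\ln n_*$. Since also $\theta\ge\theta_*e^\lambda$,

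$$
\Big|\ln\frac{E(k)}{n_*^3}\Big|\le\frac{1+\ln n_*}\sigma+\frac2{\theta_*}. \tag{5.3}
$$

Now take $n_*$ large, then $\sigma_1$ small, and finally the band sufficiently high and wide. Equations (5.2) and (5.3) show that the ratio of the two sides of Eq. (1.1) tends to 1 while $E(k_1)\to\infty$. The exponent $3/4$ therefore cannot be increased, and the constant $C$ cannot be decreased.

### 5.2 The nHz signal and the interferometers

Take $\nu_1=31.7$ nHz, $\delta=0.3$ and $\kappa\le100$. The last condition is mild, since a further slow growth of $n$ by a factor 100 would raise the plateau by six orders of magnitude. For the band between 1 and 10 mHz, the two finite-frequency factors in Eq. (4.12) together reduce the bound by less than 6%. Using Eq. (2.13) with $G(\nu_1)\le1$, we obtain

$$
\big\langle h_0^2\Omega_{gw}\big\rangle\ge1.6\times10^{-11}\,\Big(\frac{H_f}{H_i}\Big)^4\Big(\frac{r_T}{0.03}\Big)^{1/4}\left[\frac{h_0^2\Omega_{gw}(\nu_1,\tau_0)}{3.6\times10^{-9}}\right]^{3/4}. \tag{5.4}
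$$

The same bound holds in the audio band. Fifty $e$-folds with $\epsilon=r_T/16\simeq0.002$ give $(H_f/H_i)^4\simeq0.7$.

The dependence on $r_T$ is weak. For nearly constant $H$, the floor remains above $10^{-12}$ down to $r_T\simeq10^{-6}$. A LISA limit at that level would thus exclude, under the stated assumptions, all non-decreasing profiles that account for the PTA amplitude in this range of $r_T$. For non-monotonic profiles, Eq. (4.11) converts the same measurement into a lower limit on $3D_1+6D_2$.

Conversely, the KLV limit does not exclude a monotonic index. In Eq. (5.1) take $n_*=100$ and $\sigma_1=1/4$, with $r_T=0.03$. Equation (5.2) gives $E(\nu_1)\ge6.7\times10^7$, and Eq. (5.3) gives $E=10^6$ to within $0.1\%$ above 1 mHz. Hence

$$
h_0^2\Omega_{gw}(\nu_1,\tau_0)\ge3.2\times10^{-9},\qquad h_0^2\Omega_{gw}(\nu,\tau_0)\simeq4.9\times10^{-11}\quad\text{from the mHz to the audio band}. \tag{5.5}
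$$

The first value reaches the PTA range of Eq. (2.14). The second is about 25 times smaller than the quoted KLV limit, and within a factor $1.5$ of the floor (1.1).

This example reproduces the PTA amplitude at one frequency and is not a fit to the spectral shape. Like the spectra of [4], it is also computed on a prescribed background, and the following rough estimate indicates when that is adequate. If its corners are rounded, the ramp mainly excites the modes with $k\lesssim\mu/2$. Their energy density does not exceed its vacuum value at the start of the ramp, which is a fraction $P_0(\mu x_e/2)^4/48$ of the total. This upper estimate is about $0.2$ for the example and grows roughly as $\sigma_1^{-4}$. Steeper ramps at the PTA amplitude would therefore require a treatment of backreaction. This can restrict which profiles are realized, but it does not weaken Eq. (4.11), which holds for arbitrary $A$ and $B$.

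## 6 Concluding remarks

For slowly growing power laws, the plateau generated by a refractive index is at least comparable to the nHz signal. For general profiles the two are related differently. A growth of the effective index by a factor $n_*$ enhances a single frequency by at most $Cn_*^4$, while the band-averaged enhancement at high frequencies is at least $n_*^3$. An index linear in conformal time approaches both limits at once, so the resulting relation (1.1) is optimal. Equation (4.11) extends it, with explicit corrections, to finite frequency separations, arbitrary expansion rates and non-monotonic indices.

These results concern linear tensor modes that start in the vacuum. We have not constructed a covariant theory that realizes the extremal profiles. Nor have we considered the highest frequencies, which depend on how the index returns to 1 and contribute to the nucleosynthesis constraint. A post-inflationary stage expanding faster than radiation would lower the present-day floor through the factor $G$, leaving the inequalities for $E$ unchanged.

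With a standard thermal history, the floor lies about two orders of magnitude below the present limit in the audio band and well above the projected sensitivity in the mHz band. Space-borne interferometers can therefore test a growing refractive index as the origin of the PTA signal without assuming a particular profile.
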